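# Spectral expansions for non-reversible Wright–Fisher diffusions with general mutation, selection, recombination and migration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition density of the Wright–Fisher diffusion underlies much of population genetic inference. For one locus with parent-independent mutation and diploid selection, Steinrücken, Wang and Song reduced its spectral representation to an infinite matrix eigenproblem, and they observed numerically that truncations of the matrix converge. Their method requires reversibility. We remove this requirement and treat every polynomial drift on a product of simplices. The generalized eigenfunctions are complete, and truncations converge at a factorial rate. For the original reversible model we determine the sharp rate. The usual spectral series can diverge at every time, already for three alleles with parent-dependent mutation. Nevertheless, after the last terms of its partial sums are explicitly reweighted, it converges for every model, uniformly in total variation and at the optimal exponential rate.

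## 1 Introduction

Likelihoods for allele frequency data are built from the transition density function (TDF) of the Wright–Fisher diffusion. A spectral representation is particularly useful, since a single eigensystem then describes the process at all times. Shimakura (1977) and Griffiths (1979) found one for neutral parent-independent mutation (PIM). Song and Steinrücken (2012) included diploid selection for two alleles. Steinrücken, Wang and Song (2013), cited below as SWS, did so for any number of alleles. Their main theorem identifies the eigensystem of the generator with that of an infinite matrix. They support the convergence of its truncations by numerical examples. They leave open general mutation, recombination and migration, for which the generator need not be symmetric.

Other representations come from duality. Barbour, Ethier and Griffiths (2000) treated selection, and Griffiths, Jenkins and Lessard (2016) treated recombination, using dual processes whose rates involve stationary moments. Sant, Jenkins and Ruggiero (2026) obtained explicit rates for PIM with genic selection, and Hummel (2026) represented the moments for a class of polynomial drifts. Burden and Griffiths (2019) gave approximations for small general mutation rates. On the analytic side, Epstein and Mazzeo (2013, 2016) and Pop (2017) established smoothing, compactness of the resolvent and heat kernel bounds for broad classes of these operators. We know of no convergent eigenfunction expansion for the general non-reversible model.

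Here we extend the theorem of SWS to all the models just mentioned and prove that truncation converges (Theorem 5). We obtain a spectral representation of the TDF with no further hypothesis (Theorem 6). We also find the sharp convergence rate of the original SWS scheme (Theorem 7), and show that the unmodified spectral series can fail once PIM is dropped (Theorem 8).

Section 2 introduces the model and the matrix. Section 3 shows that, on a space of analytic functions, every polynomial drift is a lower-order perturbation of the neutral generator. The main theorems are in Section 4, their sharpness is the subject of Section 5, and Section 6 discusses what remains open. The lemmas are proved in the appendices.

## 2 Background

### 2.1 The Wright–Fisher diffusion

Consider $J$ demes, with $K_\alpha\ge2$ types in deme $\alpha$. The state space is the product of simplices $\mathcal X=\prod_\alpha\Delta_{K_\alpha-1}\subset\mathbb R^d$, where $d=\sum_\alpha(K_\alpha-1)$. The generator is

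$$\mathscr L=\frac12\sum_{\alpha=1}^J\gamma_\alpha\sum_{i,j<K_\alpha}x_{\alpha,i}(\delta_{i,j}-x_{\alpha,j})\,\partial_{\alpha,i}\partial_{\alpha,j}+\sum_{\alpha=1}^J\sum_{i<K_\alpha}a_{\alpha,i}(\mathbf x)\,\partial_{\alpha,i},\qquad\gamma_\alpha>0.\tag{1}$$

Put $x_{\alpha,K_\alpha}=1-\sum_{i<K_\alpha}x_{\alpha,i}$ and $a_{\alpha,K_\alpha}=-\sum_{i<K_\alpha}a_{\alpha,i}$. We assume only that the $a_{\alpha,i}$ are real polynomials and that $a_{\alpha,i}\ge0$ on the face $x_{\alpha,i}=0$, for $1\le i\le K_\alpha$.

Fix an integer $q\ge1$ such that the drift has degree at most $q+1$. Arbitrary mutation, migration, recombination and genic selection allow $q=1$. General diploid selection allows $q=2$.

The closure of $\mathscr L$, defined on $C^2(\mathcal X)$, generates a Feller semigroup $T_t$ on $C(\mathcal X)$ (Ethier 1976; Epstein and Mazzeo 2013). We denote its kernel by $p(t;\mathbf x,d\mathbf y)$. From now on we number the coordinates $1,\dots,d$ and write $\mathscr L=\frac12\sum b_{i,j}\partial_i\partial_j+\sum a_i\partial_i$. The letters $c,C$ denote positive constants that may change from line to line.

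### 2.2 Spectral representation of the transition function

For an isolated eigenvalue $\Lambda$ of $-\mathscr L$, let $E_\Lambda$ be its spectral (Riesz) projection. Suppose the spectrum consists of eigenvalues $\Lambda_n$ without Jordan blocks, with eigenfunctions $B_n$ and dual eigenmeasures $B_n^*$. Then, formally,

$$p(t;\mathbf x,d\mathbf y)=\sum_ne^{-\Lambda_nt}B_n(\mathbf x)B_n^*(d\mathbf y).\tag{2}$$

If the diffusion is reversible with stationary distribution $\Pi$, then $B_n^*$ is proportional to $B_n\Pi$, and (2) follows from orthogonality.

### 2.3 Multivariate Jacobi polynomials

Choose any vectors $\boldsymbol\theta_\alpha\in\mathbb R_{>0}^{K_\alpha}$. They need not be related to the drift. Let $\mathscr L_0$ be the operator (1) with the neutral PIM drift $a^0_{\alpha,i}=\frac12\gamma_\alpha(\theta_{\alpha,i}-|\boldsymbol\theta_\alpha|x_{\alpha,i})$. Let $\Pi_0$ be the product of the Dirichlet$(\boldsymbol\theta_\alpha)$ distributions. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Pi_0)$.

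Normalized products of multivariate Jacobi polynomials (SWS, Section 3) form an orthonormal basis $P_{\mathbf m}$, $\mathbf m\in\mathbb N_0^d$. The polynomial $P_{\mathbf m}$ has degree $|\mathbf m|$, and

$$\mathscr L_0P_{\mathbf m}=-\lambda_{\mathbf m}P_{\mathbf m},\qquad\lambda_{\mathbf m}=\tfrac12\sum_\alpha\gamma_\alpha|\mathbf m_\alpha|\,(|\mathbf m_\alpha|-1+|\boldsymbol\theta_\alpha|).$$

Thus $1+\lambda_{\mathbf m}$ is comparable to $(1+|\mathbf m|)^2$. Let $\pi_n$ be the orthogonal projection onto $V_n=\operatorname{span}\{P_{\mathbf m}:|\mathbf m|=n\}$. Define $\pi_{\le D}$ and $\pi_{>D}$ accordingly, and put $N=\sum_nn\pi_n$.

For a cube $I\subset\mathbb R^d$ and a compact set $Z\subset\mathbb C^d$, expansion in Legendre polynomials on $I$ gives

$$\sup_Z|f|\le C^{n+1}\int_I|f|\,d\mathbf x\qquad\text{for all polynomials $f$ of degree at most }n.\tag{3}$$

### 2.4 The matrix, and a review of the reversible case

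Fix a real polynomial $\psi$ of degree at most $q$, possibly zero, and put $S_{\mathbf m}=e^{-\psi}P_{\mathbf m}$. Define $Au=-e^{\psi}\mathscr L(e^{-\psi}u)$ and $A_0=-\mathscr L_0$. Then

$$A=A_0+W,\qquad W=\sum_{i=1}^d\beta_i\partial_i+Q,\tag{4}$$

where $\beta_i=a_i^0-a_i+\sum_jb_{i,j}\partial_j\psi$ and $Q=-e^\psi\mathscr L(e^{-\psi})$. These are polynomials with $\deg\beta_i\le q+1$ and $\deg Q\le2q$.

Let $\mathcal G_i$ and $\mathcal D_i$ be the matrices whose $\mathbf m$-th rows contain the Jacobi coefficients of $x_iP_{\mathbf m}$ and $\partial_iP_{\mathbf m}$, respectively. The matrix of $A$, acting on row vectors, is

$$\mathbf M=\operatorname{diag}(\lambda_{\mathbf m})+\sum_{i=1}^d\mathcal D_i\,\beta_i(\mathcal G)+Q(\mathcal G).$$

Each row has finitely many non-zero entries, and each entry is a finite combination of Dirichlet moments. Let $\mathbf M^{[D]}$ be the submatrix with indices of degree at most $D$.

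SWS consider one deme with $\gamma_1=1$, PIM rates $\boldsymbol\theta$ and mean fitness $\bar\sigma(\mathbf x)=\sum_{i,j}\sigma_{i,j}x_ix_j$. There $a_i=a_i^0+\frac12\sum_jb_{i,j}\partial_j\bar\sigma$. The choice $\psi=\bar\sigma/2$ makes every $\beta_i$ vanish, and $\mathbf M$ becomes their matrix, up to the normalization of the basis.

## 3 The Generator on a Space of Analytic Functions

In general no choice of $\psi$ removes the first-order term in (4). This term need not be of lower order in $L^2(\Pi_0)$, because differentiation can multiply the norm of a polynomial of degree $n$ by order $n^2$. The components of the derivative near the top degree are, however, only of order $n$. The lemmas of this section are proved in Appendix A.

**Lemma 1.** *There is $C_0$ such that $\|\pi_m\partial_if\|\le nC_0^{\,n-m}\|f\|$ for all $f\in V_n$ and $m<n$.*

We therefore work in the Hilbert space $\mathcal H_R$ with norm

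$$\|u\|_R^2=\sum_nR^{2n}\|\pi_nu\|^2 .$$

By (3), there is $R_0\ge2C_0$ such that, for $R\ge R_0$, the elements of $\mathcal H_R$ are holomorphic near $\mathcal X$ and $\mathcal H_R$ embeds continuously in $C^2(\mathcal X)$. We give $A$ the domain $\{u:N^2u\in\mathcal H_R\}$.

**Lemma 2.** *Let $A$ have the form (4) with any polynomial coefficients, and let $R\ge R_0$.*

*(a) With constants locally uniform in $R$,*

$$\|\beta_i\partial_iu\|_R\le C\|Nu\|_R,\qquad\|Qu\|_R\le C\|u\|_R,\tag{5}$$

$$\operatorname{Re}\langle Au,u\rangle_R\ge c\|Nu\|_R^2-C\|u\|_R^2.\tag{6}$$

*(b) There is $h\ge1$ such that, whenever $|\operatorname{Im}\sqrt z|\ge h$, the resolvent $(A-z)^{-1}$ exists, is compact, and has norm at most $2|z|^{-1/2}$.*

*(c) The generalized eigenvectors of $A$ span a dense subspace of $\mathcal H_R$. For $r\ge1$, at most $Cr^d$ eigenvalues, counted with algebraic multiplicity, satisfy $|\operatorname{Re}\sqrt\Lambda|\le r$.*

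By (6) and part (b), $-A$ generates a strongly continuous semigroup on $\mathcal H_R$. For a polynomial $f$, the function $e^{-\psi}e^{-tA}f$ is a classical solution of the backward equation. Hence $e^{-tA}$ is the restriction to $\mathcal H_R$ of

$$U_t=e^{\psi}T_te^{-\psi}.$$

From now on $R\ge R_0$ and $h$ are fixed.

**Lemma 3.** *Let $|f|_*$ denote either $\|e^{-\psi}f\|_\infty$ or $\|e^{-\psi}f\|_{L^1(\Pi)}$, where $\Pi$ is a stationary distribution that gives positive mass to the interior of $\mathcal X$. Then*

$$\|U_tf\|_R\le e^{C/t}|f|_*\qquad\text{for }f\in C(\mathcal X),\ 0<t\le1.$$

To describe truncation, put $A_D=A_0+\pi_{\le D}W\pi_{\le D}$. This operator acts by $\mathbf M^{[D]}$ on polynomials of degree at most $D$, and by $A_0$ on their orthogonal complement. We write $\varepsilon_D$ for any quantity satisfying

$$|\varepsilon_D|\le C^{D+1}(D!)^{-1/q}$$

with $C$ independent of $D$.

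**Lemma 4.** *Let $f$ be a polynomial. Let $u$ range either over $(A-z)^{-1}f$, with $z$ in a compact subset of the resolvent set, or over $e^{-tA}f$, with $0\le t\le t_1$. Then, uniformly in $u$,*

$$\|\pi_{>D}u\|_R+\|(A_D-A)u\|_R=\varepsilon_D .$$

## 4 The Case of a General Polynomial Drift

### 4.1 The eigensystem and its truncations

**Theorem 5.** *The following hold for every generator (1).*

*(a) The spectrum of $-\mathscr L$ on $C(\mathcal X)$ consists of isolated eigenvalues of finite algebraic multiplicity, and the generalized eigenfunctions span a dense subspace. For $k\ge1$, the solutions of $(\mathscr L+\Lambda)^kB=0$ are exactly the series*

$$B=\sum_{\mathbf m}u_{\mathbf m}S_{\mathbf m}\qquad\text{with}\qquad\mathbf u(\mathbf M-\Lambda)^k=0,\quad|u_{\mathbf m}|^{1/|\mathbf m|}\to0 .$$

*They are entire functions, and $u_{\mathbf m}=\varepsilon_{|\mathbf m|}$.*

*(b) A compact set containing no eigenvalue of $-\mathscr L$ contains no eigenvalue of $\mathbf M^{[D]}$ for large $D$. If $\Lambda$ has algebraic multiplicity $k$, then exactly $k$ eigenvalues of $\mathbf M^{[D]}$ tend to $\Lambda$. Their mean is $\Lambda+\varepsilon_D$, and so is each of them if $\Lambda$ has no Jordan block. Their total spectral projection $\mathbf E^{[D]}$ satisfies, for each $\mathbf m$,*

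$$\Big\|E_\Lambda S_{\mathbf m}-\sum_{|\mathbf k|\le D}\big[\mathbf E^{[D]}\big]_{\mathbf m,\mathbf k}S_{\mathbf k}\Big\|_\infty=\varepsilon_D .$$

*(c) For each $\mathbf m$ and $t_1>0$,*

$$\sup_{t\le t_1}\Big\|T_tS_{\mathbf m}-\sum_{|\mathbf k|\le D}\big[e^{-t\mathbf M^{[D]}}\big]_{\mathbf m,\mathbf k}S_{\mathbf k}\Big\|_\infty=\varepsilon_D .$$

*Remarks:*

i) Part (a) contains the main theorem of SWS. Part (b) proves the convergence that they observed.

ii) With $\psi=0$, part (c) gives every sampling probability with error $\varepsilon_D$. If the stationary distribution is unique, part (b) at $\Lambda=0$ does the same at stationarity.

*Proof.* (a) By Lemma 3, $U_t$ maps $C(\mathcal X)$ boundedly into $\mathcal H_R\subset C^2(\mathcal X)$. It is therefore compact for $t>0$, and its generator has compact resolvent. Each generalized eigenspace is mapped onto itself by $U_t$, so it lies in $\mathcal H_R$. Consequently, multiplication by $e^\psi$ identifies the generalized eigenspaces of $-\mathscr L$ with those of $A$, and it intertwines the spectral projections. Density follows from Lemma 2(c).

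Let $E=\frac1{2\pi i}\oint(z-A)^{-1}dz$ be the projection of $A$ at $\Lambda$, and let $F$ be its range. Polynomials are dense and $F$ is finite-dimensional, so every element of $F$ equals $Ef$ for some polynomial $f$. Lemma 4 now gives

$$\|\pi_{>D}u\|_R+\|(A_D-A)u\|_R\le\varepsilon_D\|u\|_R\qquad(u\in F).\tag{7}$$

This proves the coefficient bound, and (3) shows that $u$ is entire. Finally, any sequence $\mathbf u$ with $|u_{\mathbf m}|^{1/|\mathbf m|}\to0$ defines an element $u$ of every $\mathcal H_R$. By (5), $Au$ has the same property, and its coefficients are $\mathbf u\mathbf M$. The two eigenproblems are thus equivalent.

(b) We use the standard argument for spectral approximation (Osborn 1975). By (5), $W(A_0+1)^{-1}$ is compact. The projections $\pi_{\le D}$ are orthogonal in $\mathcal H_R$, commute with $A_0$, and tend strongly to the identity. Hence $(A_D-A)(A_0+1)^{-1}\to0$ in norm. It follows that $(z-A_D)^{-1}\to(z-A)^{-1}$ in norm, uniformly on compact subsets of the resolvent set.

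The eigenvalues of $A_D$ not coming from $\mathbf M^{[D]}$ tend to infinity with $D$. This proves the first two assertions, and the corresponding projections $E_D$ of $A_D$ tend to $E$ in norm.

For large $D$, the map $Y=E_D|_F$ is an isomorphism onto the range of $E_D$, with uniformly bounded inverse. Moreover,

$$Y^{-1}A_DY-A|_F=Y^{-1}E_D(A_D-A)|_F ,$$

which has norm $\varepsilon_D$ by (7). Taking traces gives the claim about the mean. If $A|_F=\Lambda I$, the same bound applies to each eigenvalue. The claim about projections follows from Lemma 4 and

$$(E_D-E)P_{\mathbf m}=\frac1{2\pi i}\oint(z-A_D)^{-1}(A_D-A)(z-A)^{-1}P_{\mathbf m}\,dz .$$

(c) Inequality (6) holds for $A_D$ uniformly in $D$, so $e^{-tA_D}$ has norm at most $e^{Ct}$. Apply Lemma 4 in the identity

$$(e^{-tA_D}-e^{-tA})P_{\mathbf m}=\int_0^te^{-(t-s)A_D}(A-A_D)e^{-sA}P_{\mathbf m}\,ds.\qquad\square$$

### 4.2 The transition function

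Completeness does not imply convergence of (2). The classical remedy is Abel summation of a suitably grouped infinite series (Lidskii 1960; Shkalikov 1982). We instead use finite sums in which only the last terms are altered. The weights are built from tails of Blaschke products, a device also used by Belov and Lyubarskii (2016) for non-harmonic Fourier series.

List the eigenvalues $\Lambda_n$ of $-\mathscr L$ with algebraic multiplicity, and put $\xi_n=|\operatorname{Re}\sqrt{\Lambda_n}|$. Let $\omega=\pi/(4h)$, and define

$$\varphi(z)=\cosh(\omega\sqrt z),\qquad\chi_n(z)=\frac{\varphi(\Lambda_n)-\varphi(z)}{\varphi(\Lambda_n)+\varphi(z)} .$$

For a cutoff $\rho>1$, put $\ell=(d+1)\omega^{-1}\log\rho$ and

$$\Phi_-=\prod_{\xi_n\le\rho+2\ell}(-\chi_n),\qquad\Phi_+=\prod_{\xi_n>\rho+4\ell}\chi_n,\qquad w_\rho=\frac{\Phi_+}{1-(1-\Phi_+)(1-\Phi_-)} .$$

Let $p^{(\rho)}(t;\mathbf x,d\mathbf y)$ be the kernel of

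$$T_t^{(\rho)}=\sum_\Lambda\sum_{k\ge0}\frac1{k!}\,\frac{d^k}{dz^k}\Big[w_\rho(z)e^{-tz}\Big]_{z=\Lambda}(-\mathscr L-\Lambda)^kE_\Lambda,\tag{8}$$

where $\Lambda$ runs over the distinct eigenvalues. In the absence of Jordan blocks,

$$p^{(\rho)}(t;\mathbf x,d\mathbf y)=\sum_nw_\rho(\Lambda_n)\,e^{-\Lambda_nt}B_n(\mathbf x)B_n^*(d\mathbf y).$$

**Theorem 6.** *For every generator (1) there are constants $C$ and $\rho_0$ such that the following hold for $\rho\ge\rho_0$.*

*(a) We have $|w_\rho(\Lambda_n)|\le2$. The function $1-w_\rho$ vanishes at $\Lambda_n$ if $\xi_n\le\rho+2\ell$, and $w_\rho$ vanishes at $\Lambda_n$ if $\xi_n>\rho+4\ell$. In both cases the order of vanishing is at least the algebraic multiplicity. In particular, (8) is a finite sum.*

*(b) For all $t\ge2/\rho$,*

$$\sup_{\mathbf x\in\mathcal X}\big\|p(t;\mathbf x,\cdot)-p^{(\rho)}(t;\mathbf x,\cdot)\big\|_{\mathrm{TV}}\le e^{-\rho^2t+C\rho}.\tag{9}$$

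*(c) Suppose a stationary distribution $\Pi$ gives positive mass to the interior of $\mathcal X$. Then both kernels have bounded densities with respect to $\Pi$, and (9) holds for the $L^\infty(\Pi)$ distance between the densities, with $C$ allowed to depend on $\Pi$.*

*Remarks:*

i) The exponential rate is optimal. A spectral sum that omits $\Lambda$ has error at least $e^{-t\operatorname{Re}\Lambda}$, as one sees by testing on an eigenfunction. A sum satisfying (9) for all $t\ge2/\rho$ must therefore include every eigenvalue with $\operatorname{Re}\Lambda<\rho^2$. The sum (8) includes only eigenvalues with $\operatorname{Re}\Lambda\le\rho^2+O(\rho\log\rho)$.

ii) Part (c) applies whenever each $a_{\alpha,i}$ is strictly positive on its face, for example when all mutation rates are positive. Indeed, integrating $\mathscr L(-\epsilon e^{-x_{\alpha,i}/\epsilon})$ against $\Pi$ and letting $\epsilon\downarrow0$ gives $\int_{\{x_{\alpha,i}=0\}}a_{\alpha,i}\,d\Pi=0$.

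*Proof.* (a) Let $\Omega=\{z:|\operatorname{Im}\sqrt z|\le2h\}$, a region bounded by a parabola. For $z\in\Omega$ write $\xi=|\operatorname{Re}\sqrt z|$. The function $\varphi$ is entire, and on $\Omega$

$$\operatorname{Re}\varphi\ge0,\qquad\sinh(\omega\xi)\le|\varphi|\le e^{\omega\xi}.$$

By Lemma 2(b), $|\arg\varphi(\Lambda_n)|\le\pi/4$ and $|\varphi(\Lambda_n)|\ge\cosh(\omega\xi_n)/\sqrt2$. The angle between $\varphi(z)$ and $\varphi(\Lambda_n)$ is thus at most $3\pi/4$, and so $|\varphi(\Lambda_n)+\varphi(z)|\ge ce^{\omega\max(\xi,\xi_n)}$. Hence

$$|1-\chi_n(z)|\le Ce^{\omega(\xi-\xi_n)},\qquad|1+\chi_n(z)|\le Ce^{\omega(\xi_n-\xi)}\qquad(z\in\Omega).\tag{10}$$

We also need the product $\Phi=\prod_{\xi_n>\rho+2\ell}\chi_n$. By the counting bound in Lemma 2(c), all three products converge to meromorphic functions without poles in $\Omega$. The eigenvalues in each product are invariant under complex conjugation. Since $|a-b|\le|\bar a+b|$ when $\operatorname{Re}a,\operatorname{Re}b\ge0$, each product has modulus at most $1$ on $\Omega$.

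Now combine (10), the counting bound and $e^{-\omega\ell}=\rho^{-d-1}$. For large $\rho$ we obtain

$$|1-\Phi_+|\le C/\rho\ \text{ if }\xi\le\rho+3\ell,\qquad|1-\Phi_-|\le C/\rho\ \text{ if }\xi\ge\rho+3\ell,$$

and, with $r=\rho+\ell$,

$$|1-\Phi|\le e^{-\omega(r-\xi)}\quad\text{if }\xi\le r.\tag{11}$$

The denominator of $w_\rho$ is therefore $1+O(1/\rho)$ throughout $\Omega$, so $|w_\rho|\le2$ there. The numerators of $w_\rho$ and $1-w_\rho$ are $\Phi_+$ and $\Phi_-(1-\Phi_+)$. This proves (a).

(b), (c) Put $U_t^{(\rho)}=e^\psi T_t^{(\rho)}e^{-\psi}$. For every $t>0$ and every integer $m\ge1$, the identity

$$U_t-U_t^{(\rho)}=\frac1{2\pi i}\int_{\partial\Omega}e^{-tz}\big(1-w_\rho(z)\big)\big(1-\Phi(z)\big)^m(z-A)^{-1}dz\tag{12}$$

holds on $\mathcal H_R$. Both sides are bounded operators, so by Lemma 2(c) it suffices to check this on each generalized eigenspace, where the integral is a residue. If $\xi_n\le\rho+2\ell$, both sides vanish by (a). Otherwise $\Phi$ vanishes at $\Lambda_n$ to at least the algebraic multiplicity, so the factor $(1-\Phi)^m$ does not change the residue.

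Choose $m=\lceil2rt/\omega\rceil$. On $\partial\Omega$ we have $\operatorname{Re}z=\xi^2-4h^2$. For $\xi\le r$, use (11) and the identity $\xi^2+2r(r-\xi)=r^2+(r-\xi)^2$. For $\xi\ge r$, use $|1-\Phi|\le2$ and $\xi^2\ge r^2+(\xi-r)^2$. In both cases the scalar factor in (12) has modulus at most

$$3\cdot2^m\,e^{4h^2t-r^2t-t(\xi-r)^2}\le6\,e^{-\rho^2t-t(\xi-r)^2}.$$

The last step holds because $r^2-\rho^2\ge\ell r\ge2r/\omega+4h^2$ for large $\rho$.

Since $|dz|=2|z|^{1/2}d\xi$ on each half of $\partial\Omega$, Lemma 2(b) bounds the norm of (12) by $Ct^{-1/2}e^{-\rho^2t}$. For $t\ge2/\rho$, write

$$U_t-U_t^{(\rho)}=\big(U_{t-1/\rho}-U^{(\rho)}_{t-1/\rho}\big)U_{1/\rho}$$

and apply Lemma 3. This gives $\|(U_t-U_t^{(\rho)})f\|_\infty\le e^{-\rho^2t+C\rho}|f|_*$ for all continuous $f$. The first choice of $|\cdot|_*$ proves (b). The second choice proves (c) by $L^1$–$L^\infty$ duality, since Lemma 3 also bounds $T_t$ itself from $L^1(\Pi)$ to $C(\mathcal X)$. $\square$

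## 5 Sharpness of the Results

### 5.1 Convergence of the eigenvalues in the reversible case

Under reversibility the eigenvalue error in Theorem 5 is squared, and the resulting order is exact.

**Theorem 7.** *Consider the model and matrix of SWS, as in Section 2.4. Suppose $\bar\sigma$ is not constant, and let $q\in\{1,2\}$ be its degree on the simplex. Order the eigenvalues increasingly. For each fixed $n$ and all large $D$,*

$$0\le\Lambda_n^{[D]}-\Lambda_n\le C^D(D!)^{-2/q}.$$

*This order is attained at $\Lambda_0=0$:*

$$\Lambda_0^{[D]}=\exp\!\Big(-\frac2qD\log D+O(D)\Big).$$

*Moreover $\|\pi_{>D}e^\psi\|\ge c^D(D!)^{-1/q}$ for large $D$, so the eigenfunction rate in Theorem 5 is also attained.*

*Proof.* The operator $A=A_0+Q$ is symmetric in $L^2(\Pi_0)$. By Theorem 5(a), it has an orthonormal basis of eigenfunctions. The min–max principle gives $\Lambda_n^{[D]}\ge\Lambda_n$.

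Let $u$ be a unit vector in the span of the first $n+1$ eigenfunctions, and put $v=\pi_{>D}u$. By Theorem 5(a), the norms of $v$, $Av$ and $\pi_{>D}Au$ are $\varepsilon_D$, uniformly in $u$. Since $\langle(A-\Lambda_n)u,u\rangle\le0$,

$$\langle(A-\Lambda_n)(u-v),u-v\rangle\le-2\operatorname{Re}\langle\pi_{>D}(A-\Lambda_n)u,v\rangle+\langle(A-\Lambda_n)v,v\rangle\le\varepsilon_D^2 .$$

As $\|u-v\|\to1$ uniformly, the min–max principle gives the upper bound.

The kernel of $A$ is spanned by $e^\psi$, because the Dirichlet form of $\mathscr L$ vanishes only on constants. Thus $\Lambda_1>0$, and every unit vector $f$ of degree at most $D$ satisfies

$$\langle Af,f\rangle\ge\Lambda_1\Big(1-\frac{|\langle f,e^\psi\rangle|^2}{\|e^\psi\|^2}\Big)\ge\Lambda_1\frac{\|\pi_{>D}e^\psi\|^2}{\|e^\psi\|^2}.$$

It remains to bound $\|\pi_{>D}e^\psi\|$ from below. Since $q\le2$, there is a line in $\mathbb R^d$, with affine parameter $s$, on which $\psi=a+bs^q$ with $b\ne0$. Put $j=\lfloor D/q\rfloor+1$. The coefficient of $s^{qj}$ in $e^\psi$ is $e^ab^j/j!$, and $\pi_{\le D}e^\psi$ does not contribute to it. Cauchy's estimate, (3) and Theorem 5(a) give

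$$c^D(D!)^{-1/q}\le\frac{e^a|b|^j}{j!}\le\sum_{n>D}C^{n}\|\pi_ne^\psi\|\le C^{D}\|\pi_{>D}e^\psi\|+\varepsilon_{2D},$$

where the sum was split at $n=2D$. The last term is negligible compared with the left side. $\square$

### 5.2 Divergence of the unweighted series

Take one deme with $\gamma_1=1$ and three alleles, with PIM rates $\theta_i=\vartheta/3$. Give alleles 1 and 2 the genic advantage $\sigma$, so that $\bar\sigma=2\sigma y$ with $y=x_1+x_2$. Now add mutation from allele 1 to allele 2 at rate $\mu$. That is, add $\mu x_1(\partial_2-\partial_1)$ to the generator.

**Theorem 8.** *Let $\vartheta>0$ be transcendental. For all but countably many $\sigma\in\mathbb R$, there is a dense $G_\delta$ set of $\mu\in(1,\infty)$ with the following properties. All eigenvalues are real and algebraically simple. For Lebesgue almost every $\mathbf x$ and every $t>0$, the terms of (2) are unbounded in total variation. In particular, no ordering of (2) converges, even weakly.*

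To prepare the proof, write $\lambda_k=\frac12k(k-1+\vartheta)$ and $\kappa_k=\frac12k(k-1+\vartheta/3)$. Direct differentiation gives

$$-\mathscr L\big(x_1^kg(y)\big)=x_1^k(H_k+k\mu)g-\kappa_kx_1^{k-1}g,\tag{13}$$

where

$$H_kg=\lambda_kg-\tfrac12y(1-y)g''-\big[\tfrac\vartheta2(\tfrac23-y)+k(1-y)\big]g'-\sigma(1-y)(yg'+kg).$$

We let all the $H_k$ act on one space $\mathcal H_R$ over $[0,1]$, where Lemma 2 applies to them. At $\sigma=0$, $H_k$ is a Jacobi operator $H_k^0$ with eigenvalues $\lambda_{k+j}$, $j\ge0$. In general,

$$e^{\sigma y}H_ke^{-\sigma y}=H_k^0+\tfrac12\sigma^2y(1-y)+\tfrac12\sigma\vartheta(\tfrac23-y).$$

For real $\sigma$, the right side is symmetric with respect to the Jacobi weight of $H_k^0$. By completeness and the min–max principle, the eigenvalues $\nu_{k,j}$ of $H_k$ are real, have no Jordan blocks, and satisfy

$$\nu_{k,j}=\lambda_{k+j}+O(1)\qquad\text{uniformly in }k,j.\tag{14}$$

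They are simple, since the differential equation determines the Taylor series of an eigenfunction at $0$ from its value there. Let $e_{k,j}$ be the eigenfunction with $e_{k,j}(0)=1$. Both $\nu_{k,j}$ and $e_{k,j}$ are holomorphic in $\sigma$ near $\mathbb R$ (Kato 1976, Chapter VII).

For $j,k\ge1$ put $n=j+k$. The numbers $\nu_{k,j}+k\mu$ and $\nu_{0,n+1}$ coincide when $\mu$ equals

$$\mu^*=(\nu_{0,n+1}-\nu_{k,j})/k .$$

The next lemma, proved in Appendix B, shows that the two modes interact at this value.

**Lemma 9.** *For all but countably many real $\sigma$, the following holds for all $j,k\ge1$. The inverses $G_i=(H_i+i\mu^*-\nu_{0,n+1})^{-1}$ exist for $0<i<k$, and the spectral projection $\Gamma$ of $G_1\cdots G_{k-1}e_{k,j}$ onto the eigenfunction $e_{0,n+1}$ of $H_0$ is non-zero.*

*Proof of Theorem 8.* Fix $\sigma$ as in Lemma 9. Let $\Lambda=\nu_{k,j}+k\mu$, and suppose that $\Lambda$ is not an eigenvalue of $H_i+i\mu$ for any $i<k$. Define

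$$g_k=e_{k,j},\qquad g_i=\kappa_{i+1}(H_i+i\mu-\Lambda)^{-1}g_{i+1}\quad(0\le i<k).$$

By (13), $B=\sum_{i\le k}x_1^ig_i(y)$ is an eigenfunction of $-\mathscr L$ with eigenvalue $\Lambda$. The same triangular recursion shows that $(-\mathscr L-z)^{-1}\sum_{i<k}x_1^ig_i$ is holomorphic at $z=\Lambda$. Therefore

$$E_\Lambda\big(x_1^ke_{k,j}\big)=B.\tag{15}$$

For all but countably many $\mu$, the numbers $\nu_{k,j}+k\mu$ with $j,k\ge0$ are distinct. By Lemma 2(c) and induction on $k$, the closed span of the corresponding eigenfunctions in $C(\mathcal X)$ contains every monomial $x_1^ky^j$. Hence there are no other eigenvalues, and each $E_\Lambda$ has rank one.

Now fix $j,k\ge1$ and let $\mu\to\mu^*$. By Lemma 9, $g_1,\dots,g_k$ stay bounded, while $(\mu-\mu^*)g_0$ converges uniformly to a non-zero multiple of $\Gamma$. Since $\Gamma$ is analytic and non-zero, $|B|\to\infty$ almost everywhere. Meanwhile $\Lambda\to\nu_{0,n+1}$, and the test function in (15) does not depend on $\mu$.

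By (14), $\mu^*=1+(j+O(1))/k$. These values are dense in $(1,\infty)$, even when $k$ is required to be large. Thus, for each integer $m\ge1$, there is a dense open set of $\mu>1$ for which some eigenvalue $\Lambda\ge m$ and some $f$ with $\|f\|_\infty=1$ satisfy

$$|E_\Lambda f|\ge e^{\Lambda^2}\quad\text{outside a set of area }2^{-m}.$$

Intersect these sets and remove the countably many exceptional $\mu$. The result is a dense $G_\delta$ set by Baire's theorem.

For $\mu$ in this set and almost every $\mathbf x$, the Borel–Cantelli lemma gives arbitrarily large $\Lambda$ whose term in (2) has total variation at least $e^{\Lambda^2-\Lambda t}$ for all $t$. The uniform boundedness principle then excludes weak convergence. $\square$

## 6 Discussion

The matrix method of SWS does not depend on reversibility. For every polynomial drift it yields a complete eigensystem, and its truncations converge factorially. Reversibility does matter for the convergence of the series (2). One parent-dependent mutation rate can destroy that convergence, and the weights of Theorem 6 restore it in every model.

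Several questions remain. We have not determined whether the weights can always be replaced by a grouping of the terms of (2). The weights depend on the whole spectrum, so Theorem 5(c) is the more direct tool for computing sampling probabilities. We have not shown that the eigenvalue rate $\varepsilon_D$ is attained in a non-reversible model. Finally, we have not tracked how the constants depend on the parameters, which would be needed to choose a truncation level in advance under strong selection.

## Appendix A: Proofs of Lemmas 1–4

*Proof of Lemma 1.* The space $V_n$ is an orthogonal sum of tensor products of the corresponding spaces for the individual demes. The map $\pi_m\partial_i$ acts on one factor and sends distinct summands to distinct summands. It therefore suffices to treat one simplex.

We use the classical relation between Jacobi, Laguerre and generalized harmonic polynomials (Dunkl and Xu 2001). Write $\vartheta=|\boldsymbol\theta|$, and let $(a)_l$ denote the rising factorial. On polynomials in $v_1,\dots,v_K$, put

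$$\nabla_j=\partial/\partial v_j,\qquad\mathcal E=\sum_j(v_j\nabla_j^2+\theta_j\nabla_j).$$

Let $[\cdot,\cdot]$ be the inner product in which the monomials are orthogonal and $[v^{\mathbf k},v^{\mathbf k}]=\prod_jk_j!\,(\theta_j)_{k_j}$. In this inner product each $\nabla_j$ has norm at most $C_1=\max(1,\max_j\theta_j^{-1/2})$.

The polynomials $e^{-\mathcal E}v^{\mathbf k}$ are products of monic Laguerre polynomials. Under independent Gamma$(\theta_j)$ laws they are orthogonal, with squared norms $[v^{\mathbf k},v^{\mathbf k}]$. Such a Gamma vector is a Dirichlet vector times an independent Gamma$(\vartheta)$ variable. Hence, for homogeneous $f$ and $g$,

$$(\vartheta)_{\deg f+\deg g}\,\langle f,g\rangle=[e^{\mathcal E}f,e^{\mathcal E}g].\tag{16}$$

Let $\mathcal K_n$ be the space of homogeneous polynomials of degree $n$ annihilated by $\mathcal E$. By (16), restriction to the simplex maps $\mathcal K_n$ into $V_n$, with $[f,f]=(\vartheta)_{2n}\|f\|^2$. This injective map is onto, because

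$$\dim\mathcal K_n\ge\binom{n+K-1}{K-1}-\binom{n+K-2}{K-1}=\dim V_n.$$

Take $f\in\mathcal K_n$ and $g\in\mathcal K_m$, and put $l=n-m\ge1$. The identity $\nabla_j^k\mathcal E=\mathcal E\nabla_j^k+k\nabla_j^{k+1}$ gives $\mathcal E\nabla_j^kf=-k\nabla_j^{k+1}f$. Therefore

$$e^{\mathcal E}\nabla_jf=\sum_{k\ge0}(-1)^k\nabla_j^{k+1}f .$$

Only one term of this sum has degree $m$. By (16),

$$|\langle\nabla_jf,g\rangle|=\frac{|[\nabla_j^lf,g]|}{(\vartheta)_{n+m-1}}\le C_1^l\,(\vartheta+n+m-1)\left(\frac{(\vartheta+2m+l)_l}{(\vartheta+2m)_l}\right)^{1/2}\|f\|\,\|g\|.$$

The quotient under the square root decreases in $m$. At $m=0$ it is at most $\max(\vartheta,1/\vartheta)^l\binom{2l}l$. Since $\partial_i$ on the simplex corresponds to $\nabla_i-\nabla_K$, the lemma follows. $\square$

*Proof of Lemma 2.* (a) Split $\partial_i$ according to the number $l$ of degrees lost. Lemma 1 gives

$$\|\partial_iu\|_R\le\sum_{l\ge1}(C_0/R)^l\|Nu\|_R\le\|Nu\|_R.$$

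Multiplication by $x_i$ is a symmetric contraction of $L^2(\Pi_0)$ and maps $V_n$ into $V_{n-1}\oplus V_n\oplus V_{n+1}$. Its norm on $\mathcal H_R$ is thus at most $R+1+R^{-1}$. This proves (5). The operator $A_0$ is diagonal and self-adjoint on $\mathcal H_R$, and $1+A_0$ is comparable to $(1+N)^2$. Inequality (6) follows.

(b) Let $z=s^2$ with $|\operatorname{Im}s|\ge h\ge1$, and let $\lambda\ge0$. Both numbers $|\sqrt\lambda\pm s|$ are at least $h$, and the larger is at least $(\lambda+|z|)^{1/2}$. So $|\lambda-z|\ge h(\lambda+|z|)^{1/2}$. By (5), the operator $W(A_0-z)^{-1}$ is compact and has norm at most $C/h$. Choose $h$ with $C/h\le\frac12$, and use

$$(A-z)^{-1}=(A_0-z)^{-1}\big(I+W(A_0-z)^{-1}\big)^{-1}.$$

(c) At $z=-h^2$, this formula has the form $H(I+S)$. Here $S$ is compact, and $H$ is self-adjoint with singular values $O(n^{-2/d})$. Keldysh's theorem states that an injective operator $H(I+S)$, with $S$ compact and $H$ self-adjoint and in some Schatten class, has a complete system of generalized eigenvectors (Gohberg and Krein 1969, Theorem V.8.1). This gives density.

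By Weyl's inequality, the product of the $n$ largest eigenvalue moduli of a compact operator is at most the product of its $n$ largest singular values. The $n$-th eigenvalue of $(A+h^2)^{-1}$ is therefore $O(n^{-2/d})$. Together with (b), this gives the counting bound. $\square$

*Proof of Lemma 3.* We combine a time-dependent analytic norm, as in Foias and Temam (1989), with an extrapolation argument in the style of Coulhon (1990).

For either choice of $|\cdot|_*$, we have $|U_tf|_*\le|f|_*$ and $|u|_*\le C\|u\|_R$. Moreover, there is $\eta\ge2$ such that $\|f\|_R\le\eta^{n+1}|f|_*$ for all polynomials of degree at most $n$. This follows from (3). In the second case we use that $\Pi$ has a smooth density in the interior, by elliptic regularity, and that this density is bounded below on some cube.

Put $R'=\eta^2R$. Splitting $u\in\mathcal H_{R'}$ as $\pi_{\le n}u+\pi_{>n}u$ gives

$$\|u\|_R\le C\big(\eta^n|u|_*+\eta^{-n}\|u\|_{R'}\big)\qquad(n\ge0).$$

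Optimizing over $n$, we obtain

$$\|u\|_R^2\le C|u|_*\|u\|_{R'}.\tag{17}$$

Let $f$ be a polynomial with $|f|_*=1$, and put $u(s)=U_sf$. This function is continuously differentiable in each of the spaces $\mathcal H_R$, $R\ge R_0$. Fix $t\le1$. For $s\in[3t/4,t]$, let $\log R(s)$ increase linearly from $\log R$ to $\log R'$. By (6), with all norms taken in $\mathcal H_{R(s)}$,

$$\frac d{ds}\|u\|^2\le\frac Ct\|Nu\|\,\|u\|-c\|Nu\|^2+C\|u\|^2\le\frac C{t^2}\|u\|^2 .$$

Hence $\|u(t)\|_{R'}\le e^{C/t}\|u(3t/4)\|_R$.

By (17), the function $F(t)=t\log^+\|u(t)\|_R$ satisfies $F(t)\le C+\frac23F(3t/4)$ on $(0,1]$, with $C$ independent of $f$. Since $F$ is bounded, it follows that $F\le3C$. This proves the lemma for polynomials, and uniform approximation gives the general case. $\square$

*Proof of Lemma 4.* Let $\tau_D$ be the supremum of $\|\pi_{>D}u\|_R$ over the family. For large $D$, put $v=\pi_{>D}u$ and $g=\pi_{>D}W\pi_{\le D}u$. The first-order part of $W$ raises degrees by at most $q$, and $Q$ raises them by at most $2q$. So (5) gives

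$$\|g\|_R\le C(D\tau_{D-q}+\tau_{D-2q}).$$

In the first case, $\pi_{>D}Av-zv=-g$. In the second, $\partial_tv+\pi_{>D}Av=-g$ and $v(0)=0$. By (6), $\operatorname{Re}\langle Av,v\rangle_R\ge cD^2\|v\|_R^2$ for large $D$. Pairing either equation with $v$ yields

$$\tau_D\le C\big(D^{-1}\tau_{D-q}+D^{-2}\tau_{D-2q}\big).$$

The numbers $s_D=(D!)^{1/q}\tau_D$ therefore satisfy $s_D\le C(s_{D-q}+s_{D-2q})$. They grow at most geometrically, which means that $\tau_D=\varepsilon_D$.

Finally, $(A-A_D)u=Wv+g$. Here $\|g\|_R=\varepsilon_D$, and $\|Wv\|_R\le C\sum_{n>D}n\tau_{n-1}=\varepsilon_D$. $\square$

## Appendix B: Proof of Lemma 9

It suffices to treat one pair $j,k\ge1$. At $\sigma=0$ we have $\mu^*=(n+\vartheta/2)/k$. The eigenvalues of $H_i+i\mu^*-\nu_{0,n+1}$ are then

$$\lambda_m+\frac ik\Big(n+\frac\vartheta2\Big)-\lambda_{n+1},\qquad m\ge i.\tag{18}$$

These are affine functions of $\vartheta$ with rational coefficients and slope $\frac12(m+i/k-n-1)$. For $0<i<k$ the slope is non-zero, so none of them vanishes at our transcendental $\vartheta$.

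By the analytic Fredholm theorem, the $G_i$ exist outside a discrete set and are meromorphic in $\sigma$ on a connected neighbourhood of $\mathbb R$. So is $\Gamma$, and all these functions are holomorphic at $0$. It remains to show that $\Gamma\not\equiv0$.

Let $\mathcal F$ be the space of $\mathcal H_R$-valued functions, holomorphic near $\sigma=0$, whose coefficient of $\sigma^r$ is a polynomial in $y$ of degree at most $j+r$ for every $r$. The operator $H_i^0$ and its resolvent do not raise degrees, and the coefficient of $\sigma$ in $H_i$ raises them by at most one. By the Neumann series, $\mathcal F$ is preserved by the $G_i$. It is also preserved by the spectral projections and reduced resolvents of the $H_i$, since these are contour integrals of resolvents. In particular $e_{k,j}\in\mathcal F$, because it is a holomorphic scalar multiple of the projection of a Jacobi polynomial of degree $j$.

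Put $f_{k+1}=0$, $f_k=e_{k,j}$, and $f_i=G_if_{i+1}$ for $0<i<k$. Suppose that $\Gamma\equiv0$. Applying the reduced resolvent of $H_0$ to $f_1$ then gives $f_0\in\mathcal F$ such that

$$(H_i+i\mu^*-\nu_{0,n+1})f_i=f_{i+1}\qquad(0\le i\le k).$$

Let $c_{i,r}$ be the coefficient of $\sigma^ry^{j+r}$ in $f_i$, and put $c_{i,-1}=0$. After multiplying all the $f_i$ by a constant, we may assume $c_{k,0}=1$. Comparing coefficients gives

$$\delta_{i,r}\,c_{i,r}+(i+j+r-1)\,c_{i,r-1}=c_{i+1,r},\tag{19}$$

where $\delta_{i,r}$ is the expression (18) with $m=i+j+r$.

Consider $0\le i\le k$ and $0\le r\le k+1$. The functions $\delta_{k,0}$ and $\delta_{0,k+1}$ vanish identically in $\vartheta$, and all the others have non-zero slope. Thus (19) expresses every $c_{i,r}$ in this range, except $c_{0,k+1}$, as a rational function of $\vartheta$ with rational coefficients. The remaining equation, at $(i,r)=(0,k+1)$, is

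$$(j+k)\,c_{0,k}=c_{1,k+1}.\tag{20}$$

Since $\vartheta$ is transcendental, (20) must be an identity of rational functions.

We examine this identity at the point $\vartheta=-n-j$, where

$$2\delta_{i,r}=i-(i+r)(k+1-i-r).$$

In our range, this vanishes only at $(k,0)$, $(0,k+1)$ and $(0,0)$. Hence every $c_{i,r}$ with $i\ge1$ is regular at this point, and $c_{1,0}=\prod_{i=1}^{k-1}\delta_{i,0}^{-1}$ is non-zero there. It follows that $c_{0,0}=c_{1,0}/\delta_{0,0}$ has a pole. Since $j\ge1$, equation (19) passes this pole on to $c_{0,1},\dots,c_{0,k}$. The left side of (20) thus has a pole and the right side does not, a contradiction. $\square$
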